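\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{url}

\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\KM}{\mathbf{KM}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Ln}{L^{\neg}}
\newcommand{\cimp}{\supset}
\newcommand{\past}{\blacklozenge}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Feasible faithfulness: from modal proofs to intuitionistic proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"odel's translation embeds each superintuitionistic logic faithfully into its modal companions. A modal proof may use classical negation, however, and the usual way of removing it has exponential cost. Je\v{r}\'abek asked whether modal extended Frege proofs of translated formulas can nevertheless be simulated in the superintuitionistic logic. We show that they can, in polynomial time, for every finitely axiomatizable logic and every finitely axiomatizable companion. The same holds for substitution Frege. The proof replaces a case distinction over all truth assignments by a case distinction over the number of true formulas. For extended Frege we also treat bi-intuitionistic logics and the embedding into provability logic. The latter gives a polynomial bound for Kuznetsov's conservativity theorem.
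\end{abstract}

\section{Introduction}

G\"odel's translation $T$ of intuitionistic logic $\IPC$ into $\Sfour$~\cite{God33}, proved faithful by McKinsey and Tarski~\cite{MT48}, is the main channel between intuitionistic and modal logic. It extends to all superintuitionistic logics. A normal extension $M$ of $\Sfour$ is a \emph{modal companion} of such a logic $L$ if $A\in L$ is equivalent to $T(A)\in M$. Every $L$ has a least and a greatest companion~\cite{DL59,MR74,Blo76,Esa76}, and properties such as decidability, Kripke completeness and the finite model property pass from any companion to $L$ (see~\cite{CZ92}).

Lengths of proofs have been harder to transfer. A proof of $A$ in $L$ easily yields a proof of $T(A)$ in $M$, but the way back is expensive. Results in proof complexity have therefore been proved on each side separately. Hrube\v{s} obtained exponential lower bounds for modal logics~\cite{Hru07a} and for $\IPC$~\cite{Hru07b}. Je\v{r}\'abek compared extended Frege ($\EF$) with substitution Frege ($\SF$) in both families of logics~\cite{Jer09,Jer23}. In the course of this work he raised the following question~\cite{Jer07}.
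\begin{quote}
Can $\Sfour$-$\EF$ proofs of G\"odel translations be simulated in $\IPC$-$\EF$ with polynomial overhead? More generally, does $L$-$\EF$ simulate $M$-$\EF$ whenever $M$ is a modal companion of $L$?
\end{quote}
The size of $\EF$ proofs corresponds to the number of lines in ordinary Hilbert-style proofs. So the question is whether a detour through classical modal reasoning can save a superpolynomial number of steps.

Maehara's syntactic proof of faithfulness~\cite{Mae54} uses cut-elimination and gives no polynomial bound. The closest earlier result is due to Flagg and Friedman~\cite{FF86}, who translate $\Sfour$ proofs back by means of relativized double negations. Their translation has polynomial size when subformulas are shared, so we regard the case of $\IPC$, $\Sfour$ and $\EF$ as implicit in their work. It does not give the general case: an additional axiom comes back with its disjunctions under double negations, and the result need not be an instance of that axiom. The translation also depends on a set of formulas fixed in advance, which is an obstacle for the substitution rule. To our knowledge the general question has remained open.

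We answer it positively, and prove more.
\begin{itemize}
\item For all finitely axiomatizable $L$ and companions $M$, an $M$-$\EF$ proof of $T(A)$ can be turned in polynomial time into an $L$-$\EF$ proof of $A$. The same is true of $\SF$ (Theorem~\ref{thm:main}).
\item For $\EF$ the result extends to bi-intuitionistic logics and their tense companions (Theorem~\ref{thm:tense}), and to the embedding into the provability logic $\GL$ (Theorem~\ref{thm:gl}).
\end{itemize}
The statement for $\SF$ needs its own argument, since $\SF$ is exponentially stronger than $\EF$ in $\IPC$ and in $\Sfour$~\cite{Jer09}.

\smallskip
\subsubsection*{Where the usual argument blows up}

The algebraic proof of faithfulness adds Boolean complements to a Heyting algebra. To compute $\Box\beta$ for a Boolean combination $\beta$ of intuitionistic formulas, one writes $\beta$ in conjunctive normal form and uses
\[
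\Box\bigwedge_i(\neg A_i\lor B_i)=\bigwedge_i(A_i\to B_i).
\]
This works for every $L$. But the normal form can have exponentially many clauses, and the cost recurs at each nested box.

The equation holds for arbitrary intuitionistic $A_i$ and $B_i$. If these are allowed to be monotone circuits, then $n+1$ conjuncts suffice for a combination of $n$ formulas. To obtain them we use Berkowitz's pseudo-complements for slice functions~\cite{Ber82}. Atserias, Galesi and Pudl\'ak~\cite{AGP02} used these to remove negations from classical proofs of monotone sequents, and Je\v{r}\'abek~\cite{Jer09} used them in intuitionistic logic. Our Transfer Lemma is a version of their argument. What we add is the interpretation of the modalities, the treatment of substitution, and the construction for $\GL$.

\smallskip
Sec.~\ref{sec:example} illustrates the method. Sec.~\ref{sec:systems} fixes the proof systems and Sec.~\ref{sec:ladders} develops the combinatorial tool. The main theorem is stated in Sec.~\ref{sec:main}, and its proof is completed in Sections~\ref{sec:proofs} and~\ref{sec:sf}. Applications follow in Sec.~\ref{sec:applications}, and Sec.~\ref{sec:gl} deals with provability logic.

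\section{A guided example}\label{sec:example}

Consider a Kripke model in which $p_1,\dots,p_n$ are persistent, and let $\beta$ say that an odd number of them hold. A conjunctive normal form of $\beta$ has at least $2^{n-1}$ clauses. Let $\theta_k$ say that at least $k$ of the variables hold. All the $\theta_k$ can be written with $\land$, $\lor$ and constants, using $O(n^2)$ distinct subformulas. Call the set of worlds where $\theta_k$ holds and $\theta_{k+1}$ fails the $k$th \emph{layer}. Then $\Box\beta$ says that no accessible world lies in an even layer, and this is expressed by the intuitionistic formula
\[
\bigwedge_{k\text{ even}}(\theta_k\to\theta_{k+1}).
\]

A general $\beta$ is not constant on layers. On layer $k$, however, a variable is false exactly when at least $k$ of the other variables are true. For instance, with three variables, $(p\land\neg q)\lor(q\land\neg r)$ agrees on layer~$2$ with $(p\land r)\lor(p\land q)$. In this way every $\beta$ agrees on layer $k$ with a negation-free formula $\beta_k^+$, and $\Box\beta$ is expressed by
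\[
\bigwedge_{k\le n}(\theta_k\to\beta_k^+\lor\theta_{k+1}).
\]

Three further points are needed to translate proofs.
\begin{itemize}
\item The formula for $\Box\beta$ must count as one atom when the next box is translated. Otherwise the number of layers multiplies with the modal depth.
\item Classical inferences must be reproduced intuitionistically. We do this one layer at a time.
\item The substitution rule replaces a variable by a formula that need not be persistent. We therefore describe a variable by its values on an unspecified system of layers. All variables share this system, so that each substitution increases the number of layers only additively.
\end{itemize}

\section{Logics and Proof Systems}\label{sec:systems}

\emph{Intuitionistic formulas} $A,B,C,\dots$ are built from variables, $\top$ and $\bot$ by $\land,\lor,\to$. \emph{Modal formulas} $\varphi,\psi,\chi,\dots$ use $\land,\lor,\neg,\Box$ instead. We write $\varphi\cimp\psi$ for $\neg\varphi\lor\psi$, and $\equiv$ for the corresponding biconditional. Thus $\neg,\cimp,\equiv$ are always classical and $\to$ is always intuitionistic. Conjunction and disjunction bind more tightly than implications. The translation $T$ commutes with $\top,\bot,\land,\lor$, and
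\[
T(p)=\Box p,\qquad T(A\to B)=\Box(T(A)\cimp T(B)).
\]
The logic $\Grz$ extends $\Sfour$ by $\Box(\Box(p\cimp\Box p)\cimp p)\cimp p$.

All logics are finitely axiomatizable. We fix $L=\IPC+\alpha$ and put $\tau L=\Sfour\oplus T(\alpha)$ and $\sigma L=\Grz\oplus T(\alpha)$.

\begin{fact}[{see~\cite[Sec.~9.6]{CZ97}}]\label{fact:be}
A normal extension $M$ of $\Sfour$ is a companion of $L$ if and only if $\tau L\subseteq M\subseteq\sigma L$.
\end{fact}

Each logic has a Hilbert calculus with finitely many axiom schemata, modus ponens and, in the modal case, necessitation.

\begin{definition}[proofs and size]\label{def:size}
An \emph{$\EF$ proof} is a proof in this calculus. An \emph{$\SF$ proof} may also infer any substitution instance of an earlier line. The \emph{size} of a formula or proof is its number of distinct subformulas. Formulas and proofs are stored as directed acyclic graphs in which equal subformulas are shared.
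\end{definition}

This is the circuit presentation of $\EF$. It is polynomially equivalent to the presentation by extension axioms. Moreover, the least size of a proof of a formula is polynomially related to the least number of lines in a Hilbert-style proof plus the size of the formula~\cite[Props.~3.2 and~3.3]{Jer09}. The system $\SF$ is traditionally defined with formulas written out in full. The next lemma, proved in the appendix, shows that our simulation also applies under that definition.

\begin{lemma}\label{lem:unshare}
Given an $L$-$\SF$ proof of $A$, and $A$ written out in full, one can compute in polynomial time an $L$-$\SF$ proof of $A$ whose lines are all written out in full.
\end{lemma}

By a \emph{step} we mean an instance of a derivable rule from a fixed finite list. A step adds $O(1)$ subformulas to a proof. Hence the choice of calculus for a logic is immaterial, and proofs in a logic convert with linear overhead into proofs in any larger logic. Derivations from hypotheses never use the substitution rule. For $L$ they satisfy the deduction theorem with linear overhead.

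We call an object \emph{short} if it is computable in polynomial time from the data at hand. In recursive constructions we bound what each round adds. Lines already derived are reused and not derived again.

\begin{fact}\label{fact:positive}
Consider a rule whose premises and conclusion are implications between formulas built from variables, $\top,\bot,\land,\lor$. If it is classically valid, then it is derivable in $\IPC$.
\end{fact}
\begin{proof}
Each world of a Kripke model of the premises determines a classical valuation that satisfies them. So each world that forces the antecedent of the conclusion forces its consequent.
\end{proof}

\noindent An instance of a fixed rule of this kind is a \emph{positive step}.

\section{Ladders}\label{sec:ladders}

Fix a set of \emph{atoms}. \emph{Terms} are built from atoms, $\top$ and $\bot$ by $\land,\lor,\neg$. A term without $\neg$ is \emph{positive}. The \emph{weight} of a set of terms is its number of distinct subterms, where an atom counts as one whatever its internal structure. Derivations in this section are classical unless stated otherwise.

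\begin{definition}[ladder]
A \emph{ladder of height $m\ge1$} is a sequence $\theta=(\theta_0,\dots,\theta_m)$ of positive terms with $\theta_0=\top$ and $\theta_m=\bot$. Its \emph{layers} are $\lambda_k=\theta_k\land\neg\theta_{k+1}$, and its \emph{conditions} are $\theta_{k+1}\cimp\theta_k$, for $0\le k<m$.
\end{definition}

From the conditions one derives in $O(m^2)$ steps that the layers are exhaustive and pairwise disjoint.

\begin{definition}[splitting]
A \emph{splitting} of a term $\beta$ over $\theta$ consists of positive terms $\beta_k^+,\beta_k^-$ for $0\le k<m$. Its \emph{conditions} are
\begin{equation}\tag{S}\label{eq:S}
\lambda_k\cimp(\beta\equiv\beta_k^+),\qquad
\lambda_k\cimp(\neg\beta\equiv\beta_k^-).
\end{equation}
\end{definition}

Splittings extend to Boolean combinations by the following clauses, in which the index $k$ is omitted:
\begin{equation}\label{eq:bool}
\begin{gathered}
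\top^+=\bot^-=\top,\qquad \top^-=\bot^+=\bot,\\
(\neg\beta)^+=\beta^-,\qquad(\neg\beta)^-=\beta^+,\\
(\beta\land\xi)^+=\beta^+\land\xi^+,\quad(\beta\land\xi)^-=\beta^-\lor\xi^-,\\
(\beta\lor\xi)^+=\beta^+\lor\xi^+,\quad(\beta\lor\xi)^-=\beta^-\land\xi^-.
\end{gathered}
\end{equation}
The new conditions follow from the old ones in $O(m)$ steps per connective.

To split a further positive term we add one layer. For the boundary cases put $\theta_{-1}=\top$, $\theta_{m+1}=\bot$ and $\beta^\pm_{-1}=\beta^\pm_m=\bot$.

\begin{lemma}[Refinement Lemma]\label{lem:refine}
Let $\theta$ have height $m$ and let $b$ be positive. Define the \emph{refinement} $\theta'$ of $\theta$ by $b$, of height $m+1$, by
\[
\theta'_k=\theta_k\lor(\theta_{k-1}\land b)\qquad(1\le k\le m).
\]
Split $b$ over $\theta'$ by $b_k^+=b$ and $b_k^-=\theta_k$. If $\beta$ is split over $\theta$, split it over $\theta'$ by the terms
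\begin{equation}\label{eq:carry}
(\theta_k\land\beta_k^\pm)\lor(b\land\beta_{k-1}^\pm).
\end{equation}
Then each new condition follows from the old conditions in one step.
\end{lemma}
\begin{proof}
The conditions of $\theta'$ follow by monotonicity. The $k$th layer of $\theta'$ is equivalent to
\[
(\theta_k\lor(\theta_{k-1}\land b))\land\neg\theta_{k+1}\land\neg(\theta_k\land b).
\]
If $\theta_k$ holds, this implies $\lambda_k\land\neg b$, and \eqref{eq:carry} reduces to $\beta_k^\pm$. If $\theta_k$ fails, it implies $\lambda_{k-1}\land b$, and \eqref{eq:carry} reduces to $\beta_{k-1}^\pm$. In both cases $\theta_k$ and $b$ have opposite values.
\end{proof}

The \emph{threshold ladder} of positive terms $b_1,\dots,b_n$ is obtained from $(\top,\bot)$ by refining with $b_1,\dots,b_n$ in turn. It has height $n+1$, and its member $\theta_k$ says that at least $k$ of the $b_i$ hold.

Suppose that the $b_i$ are distinct atoms. Their \emph{canonical splittings} are given by Lemma~\ref{lem:refine}, except that we keep $(b_i)_k^+=b_i$ throughout. We extend them by \eqref{eq:bool} to all terms over these atoms. Note that $P_k^+=P$ for every positive $P$.

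\begin{lemma}\label{lem:threshold}
Take a set of terms of weight $w$ and the threshold ladder of its atoms. The canonical splittings of all subterms have total weight $O(w^3)$, and all conditions are provable in $O(w^3)$ steps. If the atoms are intuitionistic formulas, then the formulas
\begin{equation}\tag{C}\label{eq:C}
\begin{gathered}
\theta_k\to\beta_k^+\lor\beta_k^-\lor\theta_{k+1},\\
\theta_k\land\beta_k^+\land\beta_k^-\to\theta_{k+1},
\end{gathered}
\end{equation}
for all subterms $\beta$ and all $k$, are provable in $\IPC$ in $O(w^3)$ steps.
\end{lemma}
\begin{proof}
There are at most $w$ refinements. Each treats at most $w$ atoms on at most $w+1$ layers. The clauses \eqref{eq:bool} add $O(w^2)$ subterms and steps. This proves the first assertion.

Read classically, \eqref{eq:C} says that $\beta_k^+$ and $\beta_k^-$ have opposite values on layer $k$. We prove it along the construction, using the two cases in the proof of Lemma~\ref{lem:refine}. For the atom just added, \eqref{eq:C} is a positive step without premises. For an earlier atom it follows by positive steps from \eqref{eq:C} for the previous ladder at $k$ and $k-1$; the boundary instances are trivial. For a compound term it follows by positive steps from \eqref{eq:C} for the immediate subterms.
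\end{proof}

\section{The Simulation}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M$ be a modal companion of $L$, both finitely axiomatizable, and let $P$ be $\EF$ or $\SF$. From an $M$-$P$ proof of $T(A)$ one can compute in polynomial time an $L$-$P$ proof of $A$, and conversely.
\end{theorem}

We pass through an intermediate calculus that has classical negation, but never inside an intuitionistic implication. Until Sec.~\ref{sec:gl}, the atoms are the variables and the intuitionistic implications $A\to B$. The positive terms are then exactly the intuitionistic formulas.

\begin{definition}[the calculus $\Ln$]
The lines of $\Ln$ are terms. It has the axioms and rules of $L$ for intuitionistic formulas, a classical Hilbert calculus for arbitrary terms, and, for intuitionistic $A$ and $B$:
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*]
\item the axiom $(A\to B)\cimp(A\cimp B)$;
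\item the rule that infers $A\to B$ from $A\cimp B$.
\end{enumerate}
\end{definition}

\noindent Derivations in $\Ln$ are preserved when intuitionistic formulas are substituted for variables.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
An $\Ln$-derivation of an intuitionistic formula from intuitionistic hypotheses can be turned in polynomial time into an $L$-derivation of that formula from the same hypotheses.
\end{lemma}

\begin{definition}[interiors and readings]
Let $\beta$ be a term. Take the threshold ladder $\theta$ of its atoms in order of first occurrence, say of height $m$, and the canonical splitting. The \emph{interior} of $\beta$ is the intuitionistic formula
\[
I(\beta)=\top\to\bigwedge_{k<m}(\theta_k\to\beta_k^+\lor\theta_{k+1}).
\]
A \emph{reading} $\gamma$ maps variables to terms. It extends to a map $\psi\mapsto\psi^\gamma$ on modal formulas that commutes with the Boolean connectives and satisfies $(\Box\psi)^\gamma=I(\psi^\gamma)$. The identity reading is denoted $\iota$.
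\end{definition}

The prefix ``$\top\to$'' makes $I(\beta)$ a single atom. Let $\psi$ have size $s$, and let $w$ be $s$ plus the weight of the relevant values of $\gamma$. Then $\chi^\gamma$ has weight at most $w$ for every subformula $\chi$ of $\psi$. By Lemma~\ref{lem:threshold} each box adds $O(w^3)$ subformulas. So $\psi^\gamma$ is short, whatever the modal depth of $\psi$.

\begin{lemma}[Interpretation Lemma]\label{lem:interpret}
Let $\gamma$ be a reading. There are short $\Ln$-derivations
\begin{enumerate}[label=\textup{(\roman*)}]
\item of $\psi^\gamma$, for each axiom instance $\psi$ of $\sigma L$;
\item of the reading of the conclusion of modus ponens or necessitation from the readings of its premises;
\item of $T(A)^\iota\equiv A$, for each intuitionistic $A$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the next section. They give everything in the theorem except the simulation of $M$-$\SF$, which is proved in Sec.~\ref{sec:sf}.

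\begin{proof}[Proof of Thm.~\ref{thm:main}, first part]
By Fact~\ref{fact:be}, an $M$-$\EF$ proof of $T(A)$ converts into a $\sigma L$-$\EF$ proof. Apply Lemma~\ref{lem:interpret} with $\gamma=\iota$ to each of its lines, and use (iii) at the end. This gives an $\Ln$-proof of $A$. One application of Lemma~\ref{lem:transfer} gives an $L$-$\EF$ proof.

The converse is standard. The formulas $T(B)\equiv\Box T(B)$ have short $\Sfour$-proofs. Hence, for a substitution $\rho$, the formula $T(\rho C)$ follows by replacement of equivalents from the instance of $T(C)$ under $p\mapsto T(\rho p)$. This deals with axiom instances and with the substitution rule. Modus ponens is simulated using $\Box\varphi\cimp\varphi$.
\end{proof}

\section{Proofs of the Two Lemmas}\label{sec:proofs}

\subsection*{(A) The Transfer Lemma}

Take the threshold ladder $\theta$ of all atoms of the given derivation, of height $m$, and prove \eqref{eq:C} for all its subterms. For each line $\beta$ in turn, and each $k<m$, we derive in $L$
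\begin{equation}\label{eq:line}
\theta_k\to\beta_k^+\lor\theta_{k+1}.
\end{equation}
We use the following \emph{gluing} argument. From the formulas $\theta_k\land A\to B\lor\theta_{k+1}$ for all $k<m$, downward induction on $k$ gives $\theta_k\land A\to B$, starting from $\theta_m=\bot$. At $k=0$ we obtain $A\to B$. In particular, if a line is an intuitionistic formula $B$, then $B_k^+=B$, and $B$ is interderivable with its formulas \eqref{eq:line} in $O(m)$ steps.

\emph{Hypotheses, and axioms and rules of $L$.} These are covered by the last remark.

\emph{Classical axioms.} The line is an instance $\xi(\beta_1,\dots,\beta_r)$ of a fixed tautology. Its $k$th positive part is a fixed positive combination of the $(\beta_i)_k^\pm$. This combination is true whenever $(\beta_i)_k^+$ and $(\beta_i)_k^-$ have opposite values for each $i$. So \eqref{eq:line} follows from \eqref{eq:C} by a positive step.

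\emph{Modus ponens for $\cimp$.} We have $(\beta\cimp\xi)_k^+=\beta_k^-\lor\xi_k^+$. So \eqref{eq:line} for $\xi$ follows by a positive step from \eqref{eq:line} for $\beta$ and $\beta\cimp\xi$, and \eqref{eq:C} for $\beta$.

\emph{Axiom} (B1). Put $C=(A\to B)$. The positive part of the axiom is $C_k^-\lor A_k^-\lor B$. So \eqref{eq:line} follows by a positive step from the theorem $C\land A\to B$ and \eqref{eq:C} for $C$ and $A$.

\emph{Rule} (B2). For the premise we have derived $\theta_k\to A_k^-\lor B\lor\theta_{k+1}$. With \eqref{eq:C} for $A$ this gives $\theta_k\land A\to B\lor\theta_{k+1}$. Gluing yields $A\to B$, and hence \eqref{eq:line} for that line.

Each line costs $O(m)$ steps. A final gluing recovers the last line. \qed

\subsection*{(B) The Interpretation Lemma}

We first show that $I(\beta)$ is the weakest intuitionistic formula that implies $\beta$.

\begin{claim}\label{claim:interior}
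Let $\beta$ have weight $w$. In $O(w^3)$ steps of $\Ln$ one can
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=*]
\item prove $I(\beta)\cimp\beta$;
\item derive $C\cimp I(\beta)$ from $C\cimp\beta$, for any intuitionistic $C$.
\end{enumerate}
For every intuitionistic substitution $\rho$, the same holds with $\rho\beta$ and $\rho I(\beta)$ in place of $\beta$ and $I(\beta)$.
\end{claim}
\begin{proof}
By (B1), $I(\beta)$ classically implies each $\theta_k\cimp\beta_k^+\lor\theta_{k+1}$. By \eqref{eq:S} it therefore implies each $\lambda_k\cimp\beta$. The layers are exhaustive, so (I1) follows.

From $C\cimp\beta$ and \eqref{eq:S} we get $C\land\theta_k\cimp\beta_k^+\lor\theta_{k+1}$. Both sides are positive, so (B2) turns this into an intuitionistic implication. These implications yield $C\to I(\beta)$ in $\IPC$, and (B1) gives (I2).

For the last assertion, take a fresh variable $z$ in place of $C$. Apply $\rho$, modified to send $z$ to $C$, to the two derivations.
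\end{proof}

In what follows we write $\beta=\psi^\gamma$ and $\xi=\chi^\gamma$.

\textbf{(a) The logic $\Sfour$.} Readings preserve classical axioms and modus ponens. Necessitation is (I2) with $C=\top$. The axiom $\Box\psi\cimp\psi$ becomes (I1). The axiom $\Box\psi\cimp\Box\Box\psi$ follows by (I2) from $I(\beta)\cimp I(\beta)$. For the distribution axiom put $C=I(\beta\cimp\xi)\land I(\beta)$. Then (I1) gives $C\cimp\xi$, and (I2) gives $C\cimp I(\xi)$.

\textbf{(b) The Grzegorczyk axiom.} We must prove $H\cimp\beta$, where
\[
H=I\bigl(I(\beta\cimp I(\beta))\cimp\beta\bigr).
\]
Let $\theta$, of height $m$, be the ladder used in $I(\beta)$. We prove $H\land\theta_k\cimp\beta$ by downward induction on $k$. The case $k=m$ is trivial, and the case $k=0$ is our goal.

Suppose that $H\land\theta_{k+1}\cimp\beta$ has been proved. By (I2),
\begin{equation}\label{eq:grz}
H\land\theta_{k+1}\cimp I(\beta).
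\end{equation}
Put $C=H\land\theta_k\land\beta_k^-$. By \eqref{eq:S} we have $C\land\beta\cimp\theta_{k+1}$, so \eqref{eq:grz} gives $C\cimp(\beta\cimp I(\beta))$. By (I2), $C\cimp I(\beta\cimp I(\beta))$. Applying (I1) to $H$, we conclude $C\cimp\beta$.

Now $H\land\theta_k\land\neg\beta$ implies $\neg\theta_{k+1}$ by the induction hypothesis. It then implies $\beta_k^-$ by \eqref{eq:S}, hence $C$, hence $\beta$. This proves $H\land\theta_k\cimp\beta$. In all we use Claim~\ref{claim:interior} $O(m)$ times.

\textbf{(c) Translated formulas.} Let $\eta$ be a modal substitution, $\rho$ an intuitionistic substitution, and $D$ an intuitionistic formula. Suppose that $(\Box\eta p)^\gamma\equiv\rho p$ has been proved for the variables $p$ of $D$. We prove
\begin{equation}\label{eq:commute}
(\eta T(D))^\gamma\equiv\rho D
\end{equation}
by induction on the subformulas of $D$. Only implication needs an argument: from $\beta\equiv B$ and $\xi\equiv C$ we must obtain $I(\beta\cimp\xi)\equiv(B\to C)$. By (B1) we have $(B\to C)\cimp(\beta\cimp\xi)$, and (I2) gives one direction. By (I1) we have $I(\beta\cimp\xi)\land B\cimp C$. Rule (B2) and currying give $I(\beta\cimp\xi)\to(B\to C)$, and (B1) gives the other direction.

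For an axiom instance $\eta T(\alpha)$ take $\rho p=I((\eta p)^\gamma)$. Then \eqref{eq:commute} shows that its reading is equivalent to $\rho\alpha$, which is an axiom instance of $L$. This completes (i) and (ii). For (iii), let $\gamma$, $\eta$ and $\rho$ be identities, and note that $I(p)\equiv p$ by (I1) and (I2). \qed

\section{The Substitution Rule}\label{sec:sf}

We now finish the proof of Thm.~\ref{thm:main}. By Fact~\ref{fact:be} we may start from a $\sigma L$-$\SF$ proof $\psi_1,\dots,\psi_r$ of $T(A)$. Let $s$ be its size and $V$ its set of variables. Omitting repeated lines, we have $r\le s$ and $|V|\le s$.

\textbf{(a) Generic readings.} For $m\ge1$ take fresh variables $u_1,\dots,u_{m-1}$ and $x_{pk},y_{pk}$, where $p\in V$ and $0\le k<m$. Put $u_0=\top$ and $u_m=\bot$. Let $H_m$ be the conjunction of all the formulas
\begin{gather*}
u_{k+1}\to u_k,\qquad u_k\to x_{pk}\lor y_{pk}\lor u_{k+1},\\
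u_k\land x_{pk}\land y_{pk}\to u_{k+1}.
\end{gather*}
Define a reading $\gamma_m$ and intuitionistic formulas $G_m(\psi)$ by
\begin{gather*}
\gamma_m(p)=\bigvee_{k<m}(u_k\land\neg u_{k+1}\land x_{pk}),\\
G_m(\psi)=H_m\to I(\psi^{\gamma_m}).
\end{gather*}
From $H_m$ and (B1) we derive the conditions of the ladder $u=(u_0,\dots,u_m)$. Its layers are disjoint, so we also derive the conditions saying that the pairs $x_{pk},y_{pk}$ split $\gamma_m(p)$.

\textbf{(b) Instantiation.} Every reading that is split over a ladder of height $m$ can be recovered from $\gamma_m$.

\begin{claim}\label{claim:inst}
Let $\delta$ be a reading, $\theta$ a ladder of height $m$, and suppose that each $\delta(p)$, $p\in V$, is split over $\theta$. Let $\rho$ be the substitution
\[
u_k\mapsto\theta_k,\qquad x_{pk}\mapsto\delta(p)_k^+,\qquad y_{pk}\mapsto\delta(p)_k^-.
\]
For $\psi$ with variables in $V$, there is a short $\Ln$-derivation of $\psi^\delta$ from $\rho G_m(\psi)$ and the conditions of the ladder and the splittings.
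\end{claim}
\begin{proof}
The conditions classically imply each conjunct of $\rho H_m$ with its outer $\to$ replaced by $\cimp$. So (B2) gives $\rho H_m$. We obtain $\rho I(\psi^{\gamma_m})$, and then $\rho(\psi^{\gamma_m})$ by Claim~\ref{claim:interior}.

It remains to derive $\rho(\chi^{\gamma_m})\equiv\chi^\delta$ for the subformulas $\chi$ of $\psi$, by induction. For a variable $p$ the left side is $\bigvee_k(\lambda_k\land\delta(p)_k^+)$, which is equivalent to $\delta(p)$ by \eqref{eq:S}. The Boolean cases take one step each. For a box, suppose that $\rho\beta\equiv\xi$ has been derived. By Claim~\ref{claim:interior} we have $\rho I(\beta)\cimp\xi$, and hence $\rho I(\beta)\cimp I(\xi)$. By the same claim we have $I(\xi)\cimp\rho\beta$, and hence $I(\xi)\cimp\rho I(\beta)$.
\end{proof}

\textbf{(c) One substitution.} A modal substitution costs at most $s$ additional layers.

\begin{claim}\label{claim:subst}
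Let $m\ge n+s$, and let $\eta$ map $V$ to subformulas of the given proof. For each line $\psi_j$ there are a short substitution $\rho$ and a short $\Ln$-derivation of $(\eta\psi_j)^{\gamma_n}$ from $H_n$ and $\rho G_m(\psi_j)$.
\end{claim}
\begin{proof}
Put $\delta(p)=(\eta p)^{\gamma_n}$, so that $\psi_j^\delta=(\eta\psi_j)^{\gamma_n}$. Each $\delta(p)$ is a Boolean combination of the terms $\gamma_n(q)$, $q\in V$, and the atoms $I(\chi^{\gamma_n})$ with $\Box\chi$ in the proof. There are at most $s$ such atoms.

Start from the ladder of height $n$ and the splittings in \textbf{(a)}. Refine by each of these atoms, and then by $\bot$ until the height is $m$. Each refinement carries along $O(s)$ splittings, so it adds $O(sm)$ subterms and steps. Finally use \eqref{eq:bool} to split the $\delta(p)$. All conditions have been derived from $H_n$, and Claim~\ref{claim:inst} applies.
\end{proof}

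\textbf{(d) Assembling the proof.} Put $m_i=(r-i+1)s+1$. Then $m_i\le s^2+1$, and $m_j\ge m_i+s$ whenever $j<i$. We prove $G_{m_i}(\psi_i)$ in $L$-$\SF$ for $i=1,\dots,r$.

Fix $i$ and write $n=m_i$. We first derive $\psi_i^{\gamma_n}$ in $\Ln$.
\begin{itemize}
\item If $\psi_i$ is an axiom instance, use Lemma~\ref{lem:interpret}(i).
\item If $\psi_i=\eta\psi_j$, use Claim~\ref{claim:subst}. We may take $\eta$ to be the identity on variables not in $\psi_j$, so its values on $V$ are subformulas of the proof.
\item If $\psi_i$ follows by modus ponens or necessitation, apply Claim~\ref{claim:subst} to each premise, with $\eta$ the identity. Then use Lemma~\ref{lem:interpret}(ii).
\end{itemize}
By (I2) we obtain $I(\psi_i^{\gamma_n})$. The hypotheses of this derivation are $H_n$ and at most two formulas $\rho G_{m_j}(\psi_j)$ with $j<i$. All of them are intuitionistic. The Transfer Lemma and the deduction theorem give an $L$-derivation of $G_n(\psi_i)$ from the formulas $\rho G_{m_j}(\psi_j)$. These follow from earlier lines by the substitution rule.

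Finally, take the threshold ladder of $V$ with its canonical splittings, and refine by $\bot$ up to height $m_r=s+1$. Claim~\ref{claim:inst} with $\delta=\iota$ derives $T(A)^\iota$ from a substitution instance of $G_{m_r}(\psi_r)$. Lemma~\ref{lem:interpret}(iii) and the Transfer Lemma give $A$.

Each of these $r+1$ parts is computed from the input in polynomial time, without reference to the derivations in the other parts. This completes the proof of the Main Theorem. \qed

\section{Applications}\label{sec:applications}

The theorem applies, for example, to $\IPC$ with $\Sfour$, $\mathbf{S4.1}$ or $\Grz$, to the logic of weak excluded middle with $\mathbf{S4.2}$, and to G\"odel--Dummett logic with $\mathbf{S4.3}$. It applies equally to the Kreisel--Putnam logic and the logics of bounded branching, whose axioms need disjunction. No semantic property of $L$ is assumed.

\begin{corollary}
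If $T(A)$ has a Hilbert-style proof with $\ell$ lines in a companion of $L$, then $A$ has a Hilbert-style proof in $L$ whose number of lines is polynomial in $\ell$ and the size of $A$.
\end{corollary}
\begin{proof}
Use Thm.~\ref{thm:main} and the relation between lines and size recalled after Def.~\ref{def:size}.
\end{proof}

\begin{corollary}
Any two companions of $L$ have polynomially equivalent $\EF$ systems, and polynomially equivalent $\SF$ systems, on translated formulas. Every superpolynomial lower bound for one of these systems for $L$ holds for the corresponding system of every companion.
\end{corollary}
\begin{proof}
Translate proofs into $L$ and back.
\end{proof}

\begin{corollary}
If $M$-$\EF$ polynomially simulates $M$-$\SF$ for some companion $M$ of $L$, then $L$-$\EF$ polynomially simulates $L$-$\SF$.
\end{corollary}
\begin{proof}
Pass from $L$-$\SF$ to $M$-$\SF$, then to $M$-$\EF$, and then to $L$-$\EF$.
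\end{proof}

The method also handles past modalities. Bi-intuitionistic logic~\cite{Rau74} extends $\IPC$ by a connective $\prec$, the axiom $A\to B\lor(A\prec B)$, and the rule that infers $(A\prec B)\to C$ from $A\to B\lor C$. Let $L$ now be its extension by an axiom $\alpha$. Add a past diamond $\past$ to the modal language and put
\[
T(A\prec B)=\past(T(A)\land\neg T(B)).
\]
The tense companion $\sigma L$ (cf.~\cite{Wol98}) extends $\Grz\oplus T(\alpha)$ by the two rules that pass between $\past\psi\cimp\chi$ and $\psi\cimp\Box\chi$, and by the past Grzegorczyk axiom
\[
p\cimp\past(p\land\neg\past(\neg p\land\past p)).
\]

\begin{theorem}\label{thm:tense}
For such $L$, a $\sigma L$-$\EF$ proof of $T(A)$ can be turned in polynomial time into an $L$-$\EF$ proof of $A$.
\end{theorem}
\begin{proof}
Count formulas $A\prec B$ as atoms. The proof of the Transfer Lemma is unchanged. Put $(\past\psi)^\gamma=E(\psi^\gamma)$, where, with the ladder used in $I(\beta)$,
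\[
E(\beta)=\top\to\bigvee_{k<m}\bigl((\theta_k\land\beta_k^+)\prec\theta_{k+1}\bigr).
\]
The axiom for $\prec$, (B1) and \eqref{eq:S} give $\lambda_k\land\beta\cimp E(\beta)$ for all $k$. Hence we have (E1): $\beta\cimp E(\beta)$. If $C$ is positive, then from $\beta\cimp C$ we get $\theta_k\land\beta_k^+\cimp\theta_{k+1}\lor C$. Rule (B2), the rule for $\prec$ and (B1) then give $E(\beta)\cimp C$. Call this inference (E2).

From $E(\beta)\cimp\xi$ we get $\beta\cimp I(\xi)$ by (I2) and (E1). The converse follows by (E2) and (I1). This simulates the two new rules. For \eqref{eq:commute} we need $E(\beta\land\neg\xi)\equiv(B\prec C)$, given $\beta\equiv B$ and $\xi\equiv C$. The axiom for $\prec$ and (E2) give one direction. For the other, (E1) gives $B\cimp C\lor E(\beta\land\neg\xi)$, and we apply (B2), the rule for $\prec$ and (B1).

For the past Grzegorczyk axiom put $F=E(\neg\beta\land E(\beta))$ and $D=E(\beta\land\neg F)$. We prove $\beta\cimp D\lor\theta_k$ by upward induction on $k$. The case $k=0$ is trivial and the case $k=m$ is our goal. Given the case $k$, (E2) yields $E(\beta)\cimp D\lor\theta_k$. Put
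\[
C=D\lor\theta_{k+1}\lor(\theta_k\land\beta_k^-).
\]
By \eqref{eq:S} we have $\neg\beta\land E(\beta)\cimp C$, so $F\cimp C$ by (E2). By (E1), $\beta\cimp D\lor F$, and hence $\beta\cimp C$. By \eqref{eq:S} again, $\beta\cimp D\lor\theta_{k+1}$.

The rest is as in the first part of the proof of Thm.~\ref{thm:main}.
\end{proof}

\section{Provability Logic}\label{sec:gl}

We return to $L=\IPC+\alpha$. Write $\triangle$ for the modality of $\GL$, which is axiomatized over $\mathbf K$ by L\"ob's axiom $\triangle(\triangle p\cimp p)\cimp\triangle p$. Let $T^+$ be defined like $T$, with $\varphi\land\triangle\varphi$ in place of $\Box\varphi$. By work of Kuznetsov and Muravitsky~\cite{Kuz85,KM86}, $T^+$ embeds $L$ faithfully into $\GL\oplus T^+(\alpha)$. Kuznetsov's syntactic argument, reconstructed in~\cite{Mur17}, eliminates one modal formula at a time and rewrites the derivation each time. It gives no polynomial bound. We eliminate all modal formulas together.

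\begin{theorem}\label{thm:gl}
An $\EF$ proof of $T^+(A)$ in $\GL\oplus T^+(\alpha)$ can be turned in polynomial time into an $L$-$\EF$ proof of $A$.
\end{theorem}

By Thm.~\ref{thm:main} it suffices to build a $\sigma L$-$\EF$ proof of $T(A)$. We shall define an increasing chain of persistent formulas $U_t$ and read $\triangle\psi$, at a world that first enters the chain in $U_{t+1}$, as ``$\psi$ holds at all accessible worlds of $U_t$''. Any finite exhaustive chain validates L\"ob's axiom under this reading. We choose the chain so that $\psi\land\triangle\psi$ agrees with $\Box\psi$ for all $\triangle\psi$ in the proof.

\begin{proof}
We reason in $\Grz$. Call a formula \emph{open} if it is a positive combination of boxed formulas. For open $O$ there is a short proof of $O\cimp\Box O$. So we may pass from $O\cimp\varphi$ to $O\cimp\Box\varphi$; we call this \emph{boxing}.

\textbf{(a) The chain.} Let the proof have size $s$, and list its modal subformulas as $\triangle\psi_1,\dots,\triangle\psi_n$. For a subformula $\varphi$ of the proof and a vector $d=(d_1,\dots,d_n)$ of formulas, let $\varphi[d]$ result from replacing each outermost $\triangle\psi_i$ in $\varphi$ by $d_i$. Put $U_0=\bot$ and $d_i^0=\top$. For $t<h=2n+2$ define
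\begin{align*}
v_i^t&=\psi_i[d^t],\\
R_t&=\bigwedge_i\bigl(d_i^t\land v_i^t\cimp\Box(U_t\lor v_i^t)\bigr),\\
U_{t+1}&=\Box(U_t\lor R_t),\\
d_i^{t+1}&=d_i^t\land\Box(U_{t+1}\cimp U_t\lor v_i^t).
\end{align*}
Each round adds $O(s)$ subformulas. The formulas $U_t$ and $d_i^t$ are open, and $U_t\cimp U_{t+1}$ follows by boxing.

\textbf{(b) Density.} We prove
\begin{equation}\label{eq:dense}
\Box(U_{t+1}\cimp U_t)\cimp U_t.
\end{equation}
Write $U=U_t$, and call an open $O$ \emph{dense} if $\Box(O\cimp U)\cimp U$ has been proved. Each formula
\[
O_i=\Box\bigl(U\lor(v_i^t\cimp\Box(U\lor v_i^t))\bigr)
\]
is dense. Indeed, in a finite partial order every point outside an upset $U$ sees a point that is maximal outside $U$, and such a point satisfies $O_i$. As $\Grz$ is complete for finite partial orders~\cite{CZ97}, the required formula is, up to $U\equiv\Box U$, an instance of one fixed theorem.

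Clearly $\top$ is dense. If $O$ and $O'$ are dense, then so is $O\land O'$. To see this put $X=\Box(O\land O'\cimp U)$. Boxing gives $X\land O\cimp\Box(O'\cimp U)$, so $X\land O\cimp U$. Boxing again gives $X\cimp\Box(O\cimp U)$, so $X\cimp U$. Hence $\bigwedge_iO_i$ is dense. It implies $U_t\lor R_t$, and thus $U_{t+1}$ by boxing. This proves \eqref{eq:dense}.

\textbf{(c) The chain is exhaustive.} Let $\theta^t$ be the threshold ladder of $d_1^t,\dots,d_n^t$. Its members are open. We have $d_l^{t+2}\cimp d_l^{t+1}$ and $d_l^{t+1}\cimp d_l^t$ for all $l$, and therefore
\begin{equation}\label{eq:count}
\theta_j^{t+2}\land d_i^t\land\neg d_i^{t+2}\cimp\theta_{j+1}^t.
\end{equation}
For a short proof of \eqref{eq:count}, assume $d_i^t\land\neg d_i^{t+2}$ and follow the $n$ refinements of the two ladders. Before the $i$th refinement, member $j$ of the ladder for $d^{t+2}$ implies member $j$ of the ladder for $d^t$, for all $j$. From the $i$th refinement on, it implies member $j+1$. Each of these implications follows in one step from those of the previous stage.

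We claim that, for $0\le j\le n$,
\begin{equation}\label{eq:progress}
\text{from }\ \theta_{j+1}^t\cimp U_t\ \text{ one derives }\ \theta_j^{t+2}\cimp U_{t+2}.
\end{equation}
Put $Z=\theta_j^{t+2}\land U_{t+2}$. Under $Z\land\neg U_t$, the premise and \eqref{eq:count} show that the vectors $d^t,d^{t+1},d^{t+2}$ agree. Hence also $v_i^t\equiv v_i^{t+1}$. Assume in addition $d_i^t$, so that $d_i^{t+1}$ and $d_i^{t+2}$ hold. If $U_{t+1}$ holds, then $d_i^{t+1}$ gives $v_i^t$. If it fails, then $d_i^{t+2}$ and $U_{t+2}$ give $v_i^{t+1}$, and again $v_i^t$. We have proved
\[
Z\land d_i^t\cimp U_t\lor v_i^t.
\]
Boxing this for each $i$ gives $Z\cimp R_t$, and boxing once more gives $Z\cimp U_{t+1}$. A further boxing yields $\theta_j^{t+2}\cimp\Box(U_{t+2}\cimp U_{t+1})$. By \eqref{eq:dense} we get $\theta_j^{t+2}\cimp U_{t+1}$, and \eqref{eq:progress} follows.

Since $\theta_{n+1}^0=\bot$ and $\theta_0^h=\top$, applying \eqref{eq:progress} $n+1$ times proves $U_h$.

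\textbf{(d) The interpretation.} The formulas $\Lambda_t=U_{t+1}\land\neg U_t$, for $t<h$, are now provably exhaustive and disjoint. Put
\[
b_i=\bigvee_{t<h}(\Lambda_t\land d_i^t),\qquad\varphi^*=\varphi[b].
\]
Under $\Lambda_t$ the vectors $b$ and $d^t$ agree, so $\Lambda_t\cimp(\psi_i^*\equiv v_i^t)$. The second conjunct of $d_i^{t+1}$ is therefore equivalent to $\Box(\Lambda_t\cimp\psi_i^*)$. Induction on $t$ gives $d_i^t\equiv\Box(U_t\cimp\psi_i^*)$, and so
\begin{equation}\label{eq:tri}
\Lambda_t\cimp\bigl(b_i\equiv\Box(U_t\cimp\psi_i^*)\bigr).
\end{equation}
Next we prove
\begin{equation}\label{eq:boxdot}
\psi_i^*\land b_i\equiv\Box\psi_i^*.
\end{equation}
From right to left, use reflexivity and \eqref{eq:tri}. For the converse, assume $\Lambda_t\land\psi_i^*\land b_i$. Then $R_t$, $d_i^t$ and $v_i^t$ hold, and hence $\Box(U_t\lor v_i^t)$. We also have $\Box U_{t+1}$ and $\Box(U_t\cimp\psi_i^*)$. Since $\Lambda_t\land v_i^t\cimp\psi_i^*$ is proved, these three boxed formulas imply $\Box\psi_i^*$.

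\textbf{(e) Translating the proof.} We prove $\varphi^*$ in $\sigma L$ for every line $\varphi$. Classical axioms and modus ponens are preserved. Necessitation and the distribution axiom follow from \eqref{eq:tri} by cases on $t$.

For L\"ob's axiom for $\psi_i$, put $X_t=\Box(U_t\cimp(b_i\cimp\psi_i^*))$. By \eqref{eq:tri} it suffices to prove $X_t\cimp\Box(U_t\cimp\psi_i^*)$ for all $t<h$. This is trivial for $t=0$. In the induction step, $X_{t+1}$ implies $X_t$, and hence $\Box(U_t\cimp\psi_i^*)$. So $X_{t+1}\land U_t$ implies $\psi_i^*$. Also $X_{t+1}\land\Lambda_t$ implies $b_i$ by \eqref{eq:tri}, and hence $\psi_i^*$. Thus $X_{t+1}\cimp(U_{t+1}\cimp\psi_i^*)$, and boxing completes the step.

Finally, suppose that a substitution instance $\eta T^+(D)$ occurs in the proof. By \eqref{eq:boxdot} and induction on $D$, its interpretation is equivalent to the instance of $T(D)$ under $p\mapsto(\eta p)^*$. So instances of $T^+(\alpha)$ become axiom instances of $\sigma L$, and the last line becomes $T(A)$. All formulas and all inductions above are of size polynomial in $s$.
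\end{proof}

The calculus $\KM$ extends $\IPC$ by a connective $\triangle$ and the axioms $p\to\triangle p$, $(\triangle p\to p)\to p$ and $\triangle p\to q\lor(q\to p)$. Kuznetsov's theorem~\cite{Kuz85} says that $\KM+\alpha$ is conservative over $\IPC+\alpha$.

\begin{corollary}
An $\EF$ proof in $\KM+\alpha$ of a formula without $\triangle$ can be turned in polynomial time into an $\EF$ proof in $\IPC+\alpha$.
\end{corollary}
\begin{proof}
Put $T^+(\triangle B)=\triangle T^+(B)$. The axioms of $\KM$ then translate to theorems of $\GL$~\cite{KM86}, and $T^+(B)\cimp\triangle T^+(B)$ has a short $\GL$-proof for every $B$. Translate the given proof line by line, as in the converse direction of Thm.~\ref{thm:main}, and apply Thm.~\ref{thm:gl}.
\end{proof}

\section{Conclusions}

On G\"odel translations, modal companions give at most a polynomial speed-up over their superintuitionistic logic, both for $\EF$ and for $\SF$. A lower bound for a superintuitionistic logic thus holds for all its companions, and an upper bound may be proved in whichever companion is most convenient. For $\EF$, the same is true of the tense and provability interpretations considered above.

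\textit{Future work.} Our simulations rely on sharing subformulas. Written out in full, the reading of a formula may grow exponentially with its modal depth. We do not know whether the Main Theorem holds for Frege proofs measured by their number of symbols. We also leave open the $\SF$ version of Thm.~\ref{thm:gl}. The chain constructed there depends on all the formulas in the proof, and we have no counterpart of the generic readings for it.

\begin{thebibliography}{99}

\bibitem{AGP02}
A.~Atserias, N.~Galesi, and P.~Pudl\'ak.
\newblock Monotone simulations of non-monotone proofs.
\newblock {\em J. Comput. Syst. Sci.}, 65(4):626--638, 2002.

\bibitem{Ber82}
S.~J. Berkowitz.
\newblock On some relationships between monotone and non-monotone circuit complexity.
\newblock Technical report, University of Toronto, 1982.

\bibitem{Blo76}
W.~J. Blok.
\newblock {\em Varieties of interior algebras}.
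\newblock PhD thesis, University of Amsterdam, 1976.

\bibitem{CZ92}
A.~Chagrov and M.~Zakharyaschev.
\newblock Modal companions of intermediate propositional logics.
\newblock {\em Studia Logica}, 51:49--82, 1992.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal Logic}.
\newblock Oxford University Press, 1997.

\bibitem{DL59}
M.~Dummett and E.~J. Lemmon.
\newblock Modal logics between S4 and S5.
\newblock {\em Z. Math. Logik Grundlagen Math.}, 5:250--264, 1959.

\bibitem{Esa76}
L.~Esakia.
\newblock On modal companions of superintuitionistic logics.
\newblock In {\em VII Soviet Symposium on Logic}, Kiev, 1976. In Russian.

\bibitem{FF86}
R.~C. Flagg and H.~Friedman.
\newblock Epistemic and intuitionistic formal systems.
\newblock {\em Ann. Pure Appl. Logic}, 32:53--60, 1986.

\bibitem{God33}
K.~G\"odel.
\newblock Eine Interpretation des intuitionistischen Aussagenkalk\"uls.
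\newblock {\em Ergebnisse eines mathematischen Kolloquiums}, 4:39--40, 1933.

\bibitem{Hru07a}
P.~Hrube\v{s}.
\newblock Lower bounds for modal logics.
\newblock {\em J. Symbolic Logic}, 72(3):941--958, 2007.

\bibitem{Hru07b}
P.~Hrube\v{s}.
\newblock A lower bound for intuitionistic logic.
\newblock {\em Ann. Pure Appl. Logic}, 146(1):72--90, 2007.

\bibitem{Jer07}
E.~Je\v{r}\'abek.
\newblock Proof systems for modal logics.
\newblock Talk at the Logic Colloquium, Wroc{\l}aw, 2007.
\newblock \url{https://users.math.cas.cz/~jerabek/talks/lc2007.pdf}.

\bibitem{Jer09}
E.~Je\v{r}\'abek.
\newblock Substitution Frege and extended Frege proof systems in non-classical logics.
\newblock {\em Ann. Pure Appl. Logic}, 159(1--2):1--48, 2009.

\bibitem{Jer23}
E.~Je\v{r}\'abek.
\newblock On the proof complexity of logics of bounded branching.
\newblock {\em Ann. Pure Appl. Logic}, 174(1), 2023. arXiv:2004.11282.

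\bibitem{Kuz85}
A.~V. Kuznetsov.
\newblock On the proof-intuitionistic propositional calculus.
\newblock {\em Dokl. Akad. Nauk SSSR}, 283:27--30, 1985. In Russian.

\bibitem{KM86}
A.~V. Kuznetsov and A.~Yu. Muravitsky.
\newblock On superintuitionistic logics as fragments of proof logic extensions.
\newblock {\em Studia Logica}, 45:77--99, 1986.

\bibitem{Mae54}
S.~Maehara.
\newblock Eine Darstellung der intuitionistischen Logik in der klassischen.
\newblock {\em Nagoya Math. J.}, 7:45--64, 1954.

\bibitem{MR74}
L.~L. Maksimova and V.~V. Rybakov.
\newblock A lattice of normal modal logics.
\newblock {\em Algebra and Logic}, 13:105--122, 1974.

\bibitem{MT48}
J.~C.~C. McKinsey and A.~Tarski.
\newblock Some theorems about the sentential calculi of Lewis and Heyting.
\newblock {\em J. Symbolic Logic}, 13:1--15, 1948.

\bibitem{Mur17}
A.~Muravitsky.
\newblock On the equipollence of the calculi Int and KM.
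\newblock arXiv:1702.00054, 2017.

\bibitem{Rau74}
C.~Rauszer.
\newblock A formalization of the propositional calculus of H-B logic.
\newblock {\em Studia Logica}, 33:23--34, 1974.

\bibitem{Wol98}
F.~Wolter.
\newblock On logics with coimplication.
\newblock {\em J. Philos. Logic}, 27:353--387, 1998.

\end{thebibliography}

\section*{Appendix: proof of Lemma~\ref{lem:unshare}}

This is the standard argument with extension variables (cf.~\cite{Jer23}). Let $X$ be the set of subformulas of the given proof. Put $q_p=p$ for variables, and take a fresh variable $q_B$ for every other $B\in X$. If $B=C\circ D$, let $e_B$ be the intuitionistic equivalence of $q_B$ and $q_C\circ q_D$. If $B$ is a constant, let $e_B$ be the equivalence of $q_B$ and $B$. For $Y\subseteq X$ let $e_Y$ be the conjunction of the $e_B$ for the non-variable $B\in Y$.

For each line $C$ in turn we prove $e_{\mathrm{Sub}(C)}\to q_C$, where $\mathrm{Sub}(C)$ is the set of subformulas of $C$. We first obtain $e_X\to q_C$.
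\begin{enumerate}
\item \emph{$C$ is an axiom instance.} Take the same schema with the variables $q_B$ in place of the substituted formulas $B$. It implies $q_C$ under a bounded number of conjuncts of $e_X$.
\item \emph{$C$ follows from $B$ and $B\to C$.} Use the formulas already proved for these lines and the conjunct $e_{B\to C}$.
\item \emph{$C=\rho D$ for an earlier line $D$.} In $e_{\mathrm{Sub}(D)}\to q_D$ substitute $q_{\rho B}$ for $q_B$, for all $B\in\mathrm{Sub}(D)$. Each conjunct $e_B$ becomes $e_{\rho B}$, which is a conjunct of $e_X$.
\end{enumerate}
We then remove the members of $X\setminus\mathrm{Sub}(C)$ one at a time, always choosing a formula $B$ that is not a proper subformula of any remaining one. If $B$ is a variable there is nothing to do. Otherwise $q_B$ occurs only in $e_B$. Substituting its defining formula for $q_B$ makes $e_B$ trivially provable, so this conjunct can be discharged.

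All these derivations have polynomial length when written out in full. For the last line $A$, substitute $B$ for $q_B$ for all $B\in\mathrm{Sub}(A)$, and discharge the resulting trivial equivalences. This gives $A$ at a cost polynomial in its length. \qed

\end{document}
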